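\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bh}{\bar h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Failure of cushioning in ideal fluid--plate interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a light ideal fluid cannot keep an elastic plate from hitting a wall. The fluid is three-dimensional, incompressible and irrotational, and lies between an undamped plate and a rigid bottom of arbitrary smooth shape. Suppose that in vacuum the plate would first reach the bottom at time $t_*$, with nonzero speed. If the fluid density $\rho$ is small, then \emph{every} finite-energy solution with the same data touches the bottom, at a time $t_*+O(\rho^{1/3})$. In particular there is no contactless rebound, in contrast with the viscous case. The same holds for beams and strings over a two-dimensional fluid.

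The proof combines a relative energy inequality with a relative virial identity. Together they give a Riccati inequality for the fluid velocity along the bottom, whose constants depend neither on the density nor on the width or shape of the closing gap.
\end{abstract}

\tableofcontents

\section{Introduction}

When a solid approaches a wall, the fluid between them must escape through a shrinking gap, and the pressure there can become large enough to prevent the collision. For viscous fluids with no-slip conditions this is a theorem in several settings, including that of an elastic beam over a flat wall. An elastic body may even bounce without touching. For ideal fluids, rigid bodies are known to collide. That analysis, however, rests on knowing the shape of the gap. A flexible wall can respond to the pressure by flattening, by trapping a pocket of fluid, or by opening several necks, and any of these might turn an impact into a rebound.

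Our aim is to settle the resulting \emph{cushioning problem} for a light ideal fluid: if the structure would hit the wall in vacuum, can the fluid stop it? A small density does not make this a regular perturbation problem. Contact is singular for the fluid equations, and the energy gives no bound on the pressure in a thin gap. An arbitrarily light viscous fluid does prevent contact. We show that a light ideal fluid does not, provided only that the impact in vacuum has nonzero speed.

\subsection{The Euler--plate system}

Let $\T^d=(\R/2\pi\mathbb Z)^d$. The bottom is the graph of a function $b\in C^\infty(\T^d)$, the structure is the graph of $h(t,x)>b(x)$, and the fluid occupies
\[
\Omega_{h(t)}=\{(x,y)\in\T^d\times\R:\ b(x)<y<h(t,x)\}.
\]
The elastic operator is $\cA=(-\Delta_x)^k$. We treat three cases at once:
\[
(d,k)=(2,2)\ \text{(plate)},\qquad (d,k)=(1,2)\ \text{(beam)},\qquad (d,k)=(1,1)\ \text{(string)}.
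\]
With $e$ the upward unit vector and $g\ge0$ the gravity, the velocity $u$ and pressure $p$ satisfy
\begin{equation}\label{system}
\begin{aligned}
\rho(\partial_tu+u\cdot\nabla u)+\nabla p&=-\rho g e,\qquad \nabla\cdot u=0 &&\text{in }\Omega_h,\\
u\cdot(-\nabla_xb,1)&=0 &&\text{on }y=b,\\
u\cdot(-\nabla_xh,1)=h_t,\qquad h_{tt}+\cA h&=p &&\text{on }y=h.
\end{aligned}
\end{equation}
We consider potential flows, $u=\nabla\phi$ with $\phi$ periodic. Incompressibility forces $\int h_t\,dx=0$, and this constraint fixes the additive constant in $p$. The number $\rho$ is the fluid density multiplied by the length scale and divided by the mass per unit area of the structure. It is small, for instance, for a plate in a gas.

The motion in vacuum, or \emph{free motion}, is the solution of
\begin{equation}\label{free}
\bh_{tt}+\cA\bh=0.
\end{equation}
We say that it has a \emph{transversal impact} at time $t_*$ if it first reaches the bottom at that time and $\bh_t<0$ at every point where it does so.

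\subsection{Main result and strategy of the proof}

The following is a summary of Theorem~\ref{main}, which also allows perturbations of the data in the energy space.

\begin{theorem}\label{intro}
Take smooth initial data whose free motion has a transversal impact at time $t_*$. For all sufficiently small $\rho>0$, the system \eqref{system} with these data has the following properties.
\begin{enumerate}
\item \emph{Existence:} There is a finite-energy solution, defined as long as the structure stays above the bottom.
\item \emph{Contact:} Every such solution touches the bottom at a finite time $T$, and $|T-t_*|\le C\rho^{1/3}$.
\item \emph{Convergence up to contact:} $|h-\bh|\le C\rho^{1/3}$ on $[0,T]\times\T^d$.
\item \emph{No early braking:} For $0<s\le T/2$, the average of $\|h_t-\bh_t\|_{L^2}^2$ over $[T-2s,T-s]$ is at most $C\rho/s$.
\end{enumerate}
\end{theorem}

The theorem applies, for example, to a flat plate that is given a single sinusoidal blow, and transversality is generic (Remark~\ref{generic}).

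The mechanism is as follows. Let $\psi$ be the value of the potential on the structure and $U$ the fluid velocity on the bottom. By Bernoulli's law and a Rellich identity, the equation of the structure reads
\[
\partial_t(h_t+\rho\psi)+\cA h=-\tfrac\rho2|U|^2+\dots,
\]
where the omitted terms are controlled by the energy when tested against smooth functions of zero mean. The term that the energy does not control is therefore a \emph{suction}. The fluid can stop the structure only by making $\rho\psi$ of order one. But $\psi$ is bounded linearly by $U$, up to energy terms, however thin the gap may be. A large potential thus produces a quadratically larger suction, and no solution can sustain this for long.

To make this argument precise we compare $h$ with $\bh$. The relative energy inequality produces the term $\frac\rho2\int|U|^2\bh_t$, which has a good sign only where the free structure is moving down. Testing the equation with $h-\bh$ produces $-\frac\rho2\int|U|^2(\bh-b)$, which has a good sign where the free structure is above the bottom. Transversality is exactly what allows a combination of the two to be coercive everywhere, until slightly after $t_*$. The result is
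\[
z\le K\big(1+\sqrt{z'}\big),\qquad z(t)=\int_0^t\|U\|_{L^2}^2\,dt',
\]
with $K$ independent of $\rho$ and of the gap. As long as the solution survives, this bounds $z$ and keeps $h$ close to $\bh$. Since $\bh$ crosses the bottom, the solution cannot survive.

We do not prove uniqueness, or that smooth data remain smooth until contact. Neither is needed, since the estimates hold for all finite-energy solutions. We make no claim about rotational flows, grazing impacts, or the optimality of the exponent $1/3$.

\subsection{Literature review}

For viscous fluids, Hillairet \cite{H} proved the absence of collisions for a rigid disc. Grandmont and Hillairet \cite{GH} proved that a viscoelastic beam over a two-dimensional fluid never touches the bottom, and Liu \cite{L} recently treated the purely elastic beam. Gravina, Schwarzacher, Sou\v cek and T\r uma \cite{GSST} studied contactless rebound of elastic bodies. Contact can occur in other viscous models: see Tawri and Ward \cite{TW} for Navier slip conditions and Trifunovi\'c \cite{T} for compressible fluids.

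For ideal fluids, finite-time collisions of rigid bodies were established by Houot and Munnier \cite{HM} and by Munnier and Ramdani \cite{MR}. Cushioning of impacts by an inviscid gas layer has been studied by formal asymptotics; see \cite{W}. Kukavica and Tuffaha \cite{KT} constructed local strong solutions of an Euler--plate system. For a beam over an infinitely deep two-dimensional potential flow, Alazard, Kukavica and Tuffaha \cite{AKT} obtained global weak solutions, and Alazard, Shao and Yang \cite{ASY} proved global well-posedness in the energy space. We know of no published result that follows an elastic structure in an ideal fluid up to the wall.

Several of our tools come from earlier work. Writing the Bernoulli term through the divergence theorem, and the Galerkin scheme, follow \cite{AKT}, where the former is traced to Lokharu. The virial identity for water waves of Alazard and Zuily \cite{AZ} already contains the square of the bottom velocity with a favorable sign. Relative energies go back to Dafermos \cite{D}, and blow-up through differential inequalities for averaged quantities is classical \cite{S}. What we add is the combination of the two multipliers and the closure of the resulting inequality uniformly in the gap.

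\subsection{Organization of the paper}

Section~\ref{s:setup} defines finite-energy solutions and turns transversality into an inequality. Section~\ref{s:est} contains the estimates that are uniform in the gap, and Section~\ref{s:main} deduces the main theorem. Section~\ref{s:aux} proves two supporting results: continuity of the potential under uniform convergence of the graph, and existence of solutions.

\section{General setup}\label{s:setup}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T^d)$. The same brackets denote the pairing of a measure with a continuous function. The norm of $L^2(\Omega_h)$ is $\|\cdot\|_\Omega$, and
\[
\ip f{f'}_\cA=\ip{\cA^{1/2}f}{\cA^{1/2}f'},\qquad \|f\|_\cA^2=\ip ff_\cA .
\]
The subspaces of functions of zero mean are $L^2_\circ$ and $H^k_\circ$. On $H^k_\circ$ the norm $\|\cdot\|_\cA$ is equivalent to the $H^k$ norm. In all three cases $H^k$ embeds compactly in $C(\T^d)$, and Agmon's inequality holds:
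\begin{equation}\label{agmon}
\|f\|_{L^\infty}\le C\|f\|^{1/2}\|f\|_{H^k}^{1/2}.
\end{equation}

\subsection{The velocity potential}

Finite energy does not make a plate or a string Lipschitz, so we work with continuous graphs. Let $h\in C(\T^d)$ with $h>b$. A function $f\in H^1(\Omega_h)$ has a trace $f^b(x)$ on the smooth bottom. We define its upper trace by $f^h=f^b+\int_b^h\partial_yf\,dy$. This equals $f(x,h(x))$ when $f$ is $C^1$ up to the boundary, and
\begin{equation}\label{trace}
\|f^h-f^b\|\le\|h-b\|_{L^\infty}^{1/2}\|\nabla f\|_\Omega .
\end{equation}
Given $v\in L^2_\circ$, let $\phi=\phi[h,v]\in H^1(\Omega_h)$ solve the Neumann problem
\begin{equation}\label{neumann}
\int_{\Omega_h}\nabla\phi\cdot\nabla f=\ip v{f^h}\quad\text{for all }f\in H^1(\Omega_h),\qquad \int_{\T^d}\phi^b\,dx=0 .
\end{equation}
We set $u=\nabla\phi$, $\psi=\phi^h$ and $U(x)=u(x,b(x))$. Taking $f=\phi$ gives
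\begin{equation}\label{psiv}
\ip v\psi=\|u\|_\Omega^2 .
\end{equation}
The next lemma is proved in Section~\ref{s:aux}.

\begin{lemma}\label{cont}
Problem \eqref{neumann} has a unique solution, which is smooth in $\{b\le y<h\}$. Moreover:
\begin{enumerate}
\item[(i)] If $\delta\le h-b\le\delta^{-1}$, then $\|u\|_\Omega+\|\psi\|+\|U\|_{L^\infty}\le C_\delta\|v\|$.
\item[(ii)] If $h_n\to h>b$ uniformly and $v_n\rightharpoonup v$ in $L^2_\circ$, then $\psi_n\to\psi$ in $L^2$, $U_n\to U$ uniformly, and $1_{\Omega_{h_n}}u_n\to1_{\Omega_h}u$ in $L^2(\T^d\times\R)$.
\end{enumerate}
\end{lemma}

\subsection{The Bernoulli term}

For a smooth solution of \eqref{system}, put $v=h_t$. Bernoulli's law and the identity $\psi_t=(\phi_t+(u\cdot e)v)|_{y=h}$ give
\begin{equation}\label{eqm}
\partial_t(v+\rho\psi)+\cA h+\rho gh+\rho N=c(t),
\end{equation}
where $c(t)$ is constant in space and
\begin{equation}\label{Ndef}
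N=\Big(\tfrac12|u|^2-(u\cdot e)v\Big)\Big|_{y=h}.
\end{equation}
To give $N$ a meaning at finite energy, introduce the vector field
\[
F=\tfrac12|u|^2e-(u\cdot e)u,\qquad\text{which satisfies}\qquad |F|=\tfrac12|u|^2 .
\]

\begin{lemma}\label{rellich}
Let $h>b$ be continuous and $v\in L^2_\circ$. There is a unique finite signed measure $N=N[h,v]$ on $\T^d$ such that
\begin{equation}\label{R}
\ip N{\Phi^h}=\frac12\int_{\T^d}|U|^2\Phi^b\,dx+\int_{\Omega_h}F\cdot\nabla\Phi
\qquad\text{for all }\Phi\in C^1(\T^d\times\R).
\end{equation}
Its total variation is at most $\frac12\|U\|^2+\|v\|^2$, and it is given by \eqref{Ndef} when $h$ and $v$ are smooth. In the setting of Lemma~\ref{cont}(ii), $N_n$ converges weakly-$*$ to $N$.
\end{lemma}

\begin{proof}
Suppose first that $h$ and $v$ are smooth. Since $u$ is the gradient of a harmonic function, $\nabla\cdot F=0$. By the boundary conditions, $F\cdot(-\nabla_xh,1)$ equals \eqref{Ndef} on the top, and $F\cdot(-\nabla_xb,1)=\frac12|U|^2$ on the bottom. So \eqref{R} is the divergence theorem. The choice $\Phi=1$ gives $\int N=\frac12\|U\|^2$. Also
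\[
N=\tfrac12|u-ve|^2-\tfrac12v^2\ge-\tfrac12v^2,
\]
and therefore $\|N\|_{L^1}\le\frac12\|U\|^2+\|v\|^2$.

In general, take smooth $h_n\to h$ uniformly and smooth $v_n\to v$ in $L^2_\circ$. By Lemma~\ref{cont} and the bound just proved, a subsequence of $N_n$ converges weakly-$*$ to a measure $N$ satisfying the stated bound. The right side of \eqref{R} converges by Lemma~\ref{cont}(ii). The left side converges because $\Phi^{h_n}\to\Phi^h$ uniformly.

Finally, \eqref{R} with $\Phi=\Phi(x)$ determines $N$. Together with the total variation bound and Lemma~\ref{cont}, it also gives the last assertion.
\end{proof}

\subsection{Finite-energy solutions}

Write $m=v+\rho\psi$, and define the energy
\[
E=\tfrac12\|v\|^2+\tfrac12\|h\|_\cA^2+\tfrac{\rho g}2\|h\|^2+\tfrac\rho2\|u\|_\Omega^2 .
\]

\begin{definition}\label{weak}
Let $0<T\le\infty$. A \emph{finite-energy solution} on $[0,T)$ is a function $h$ with the following properties.
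\begin{enumerate}
\item[(i)] $h\in L^\infty(0,T;H^k)$ and $v=h_t\in L^\infty(0,T;L^2_\circ)$. The map $t\mapsto v(t)$ is weakly continuous in $L^2$, and $h(t)>b$ for all $t<T$.
\item[(ii)] For all $\varphi\in H^k_\circ$ and $t<T$,
\begin{equation}\label{weakeq}
\Big[\ip m\varphi\Big]_0^t+\int_0^t\Big(\ip h\varphi_\cA+\rho g\ip h\varphi+\rho\ip N\varphi\Big)\,dt'=0 .
\end{equation}
\item[(iii)] $E(t)\le E(0)$ for all $t<T$.
\end{enumerate}
By \eqref{agmon}, $h$ is H\"older continuous in time with values in $C(\T^d)$, so $h(T)$ is defined when $T<\infty$. The solution is \emph{complete} if either $T=\infty$ or $\min(h(T)-b)=0$.
\end{definition}

Smooth potential solutions of \eqref{system} conserve $E$ and satisfy \eqref{eqm}, so they are finite-energy solutions. For any finite-energy solution, $\psi$ and $U$ are continuous in time with values in $L^2$, by Lemma~\ref{cont}.

On a compact subinterval of $[0,T)$ the gap is bounded below. Hence $m$ is bounded in $L^2$ there, and $N$ is bounded as a measure. Mollifying the test function in time, we may therefore use in \eqref{weakeq} any
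\begin{equation}\label{tests}
\varphi\in L^\infty(0,t;H^k_\circ)\cap W^{1,\infty}(0,t;L^2_\circ),
\end{equation}
provided that we add $-\ip m{\varphi_t}$ to the integrand.

\begin{proposition}\label{exist}
For every $\rho>0$, every $h_0\in H^k$ with $h_0>b$, and every $h_1\in L^2_\circ$, there is a complete finite-energy solution with $h(0)=h_0$ and $h_t(0)=h_1$.
\end{proposition}

The proof is given in Section~\ref{s:aux}.

\subsection{Transversal impacts}

From now on $\bh$ is a smooth solution of \eqref{free} with $\bh(0)>b$ and $\int\bh_t\,dx=0$. The estimates of the next section use only the following property: for some constants $\Lambda,a_0,t_1>0$,
\begin{equation}\label{H}
a:=\Lambda(\bh-b)-\bh_t\ge a_0\qquad\text{on }[0,t_1]\times\T^d .
\end{equation}

\begin{lemma}\label{transv}
If $\bh$ has a transversal impact at $t_*$, then \eqref{H} holds with some $t_1>t_*$. Moreover, there is $c>0$ such that $\mu(t)=\min_x(\bh(t,x)-b(x))$ satisfies
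\begin{equation}\label{mu}
\mu(t)\ge c(t_*-t)\quad(0\le t\le t_*),\qquad\qquad \mu(t)\le-c(t-t_*)\quad(t_*\le t\le t_1).
\end{equation}
\end{lemma}

\begin{proof}
On $[0,t_*]\times\T^d$ we have $\bh\ge b$, so $a>0$ wherever $\bh_t<0$. On the compact subset where $\bh_t\ge0$, transversality gives a positive lower bound for $\bh-b$. So $a>0$ there as well if $\Lambda$ is large. Then \eqref{H} follows by continuity.

Next, $\partial_t\big(e^{-\Lambda t}(\bh-b)\big)=-e^{-\Lambda t}a\le-c$ on $[0,t_1]\times\T^d$, with $c=a_0e^{-\Lambda t_1}$. Integrating from $t_*$ and using $\mu(t_*)=0$ gives \eqref{mu}.
\end{proof}

\begin{remark}\label{generic}
For an example, take $b=0$ and
\[
\bh=1-A\sin t\,\sum_{j=1}^d\cos x_j,\qquad Ad>1 .
\]
The structure starts flat and has a transversal impact at the single point $x=0$, at time $t_*=\arcsin(1/(Ad))$.

In general, a point of first impact that is not transversal is a critical point of $\bh-b$ in $(t,x)$. By Sard's theorem, for almost every constant $\lambda<\min(\bh(0)-b)$, the free motion either never reaches the bottom $b+\lambda$ or hits it transversally.
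\end{remark}

\section{Estimates independent of the gap}\label{s:est}

Throughout this section we assume \eqref{H}. We let $h$ be a finite-energy solution on $[0,T)$ whose data satisfy
\begin{equation}\label{data}
\int h(0)\,dx=\int\bh(0)\,dx,\qquad \|h(0)-\bh(0)\|_{H^k}+\|h_t(0)-\bh_t(0)\|\le\sqrt\rho .
\end{equation}
We take $\rho\le1$ so small that \eqref{data} implies $h(0)-b\ge\frac12\min(\bh(0)-b)$. Constants depend only on $b$, $g$, $\bh$ and the numbers in \eqref{H}. In particular they do not depend on $\rho$, on $T$, or on $\min(h(t)-b)$.

Set $\tau=\min\{T,t_1\}$ and $w=h-\bh$, which has zero mean, and define
\[
D=\tfrac12\|w_t\|^2+\tfrac12\|w\|_\cA^2+\tfrac\rho2\|u\|_\Omega^2,\qquad z(t)=\int_0^t\|U\|^2\,dt' .
\]
Lemma~\ref{cont}(i) at time zero and the energy inequality give
\begin{equation}\label{apriori}
\|\psi(0)\|\le C,\qquad D(0)\le C\rho,\qquad \|h(t)\|_{H^k}+\|v(t)\|\le C\quad(t<T).
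\end{equation}

\subsection{Fixed-time estimates}

Our combined multiplier will be
\[
\sigma=\bh_t+\Lambda w .
\]
The following lemma contains all that we use about the fluid in the gap.

\begin{lemma}\label{fixed}
For $0\le t<\tau$,
\begin{align}
\|\psi\|&\le C\big(\|U\|+\|u\|_\Omega\big),\label{psibound}\\
\ip N\sigma&\le-\frac{a_0}2\|U\|^2+C\|u\|_\Omega^2 .\label{coercive}
\end{align}
\end{lemma}

\begin{proof}
By the chain rule, $|\nabla_x\phi^b|\le(1+\|\nabla_xb\|_{L^\infty})|U|$. Since $\phi^b$ has zero mean, the Poincar\'e inequality on $\T^d$ gives $\|\phi^b\|\le C\|U\|$. Now \eqref{psibound} follows from \eqref{trace}, because $h-b$ is bounded above by \eqref{apriori}.

For \eqref{coercive}, apply \eqref{R} to
\[
\Phi(x,y)=\bh_t(t,x)+\Lambda\big(y-\bh(t,x)\big).
\]
This function does not involve $h$. It satisfies $\Phi^h=\sigma$, $\Phi^b=-a\le-a_0$ and $|\nabla\Phi|\le C$.
\end{proof}

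\subsection{The relative energy and virial}

\begin{proposition}\label{key}
There is a constant $K$ such that
\begin{equation}\label{keyineq}
\frac{D(t)}\rho+z(t)\le K\big(1+\|U(t)\|\big)\qquad(0\le t<\tau).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the multiplier $\bh_t$.} The energy $\bar E=\frac12\|\bh_t\|^2+\frac12\|\bh\|_\cA^2$ of the free motion is constant, and
\[
D=E+\bar E-\tfrac{\rho g}2\|h\|^2-\ip v{\bh_t}-\ip h\bh_\cA .
\]
Take $\varphi=\bh_t$ in \eqref{weakeq}, as allowed by \eqref{tests}. By \eqref{free},
\[
\frac d{dt}\ip h\bh_\cA=\ip h{\bh_t}_\cA-\ip v{\bh_{tt}},
\]
so we obtain
\[
\Big[\ip m{\bh_t}+\ip h\bh_\cA\Big]_0^t=\rho\int_0^t\Big(\ip\psi{\bh_{tt}}-g\ip h{\bh_t}-\ip N{\bh_t}\Big)\,dt' .
\]
Now use $v=m-\rho\psi$ and $E(t)\le E(0)$. The gravity terms are $O(\rho)$ by \eqref{apriori}. Therefore
\begin{equation}\label{A}
\Big[D-\rho\ip\psi{\bh_t}\Big]_0^t\le C\rho+\rho\int_0^t\Big(\ip N{\bh_t}-\ip\psi{\bh_{tt}}\Big)\,dt' .
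\end{equation}

\emph{Step 2: the multiplier $w$.} Take $\varphi=w$ in \eqref{weakeq} and subtract \eqref{free} tested with $w$. By \eqref{psiv}, $\ip\psi{w_t}=\|u\|_\Omega^2-\ip\psi{\bh_t}$. Hence
\[
\Big[\ip{w_t+\rho\psi}w\Big]_0^t=\int_0^t\Big(\|w_t\|^2+\rho\|u\|_\Omega^2-\|w\|_\cA^2-\rho\ip\psi{\bh_t}-\rho g\ip hw-\rho\ip Nw\Big)\,dt' .
\]
Discarding the two positive terms and using $\|w\|_\cA^2\le2D$, we get
\begin{equation}\label{B}
-\Big[\ip{w_t+\rho\psi}w\Big]_0^t\le C\rho+\int_0^t\Big(2D+\rho\ip\psi{\bh_t}+\rho\ip Nw\Big)\,dt' .
\end{equation}

\emph{Step 3: combining the two.} Add $\Lambda$ times \eqref{B} to \eqref{A}. The boundary terms at time zero are $O(\rho)$, by \eqref{data} and \eqref{apriori}. This leaves
\begin{equation}\label{comb}
D(t)\le C\rho+\Lambda\ip{w_t}w(t)+\rho\ip\psi\sigma(t)
+\int_0^t\Big(2\Lambda D+\rho\ip N\sigma+\rho\ip\psi{\Lambda\bh_t-\bh_{tt}}\Big)\,dt' .
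\end{equation}
We estimate the terms on the right in turn. Since $\|w(t)\|^2\le C\rho+C\int_0^tD$,
\[
\Lambda|\ip{w_t}w(t)|\le\tfrac14D(t)+C\rho+C\int_0^tD\,dt' .
\]
We have $\|\sigma\|\le C$ and $\rho\|u\|_\Omega\le\sqrt{2\rho D}$, so \eqref{psibound} gives
\[
\rho|\ip\psi\sigma(t)|\le\tfrac14D(t)+C\rho\big(1+\|U(t)\|\big).
\]
By both parts of Lemma~\ref{fixed}, the integrand in \eqref{comb} is at most
\[
CD-\frac{a_0}2\rho\|U\|^2+C\rho\|U\|+C\rho\ \le\ CD+C\rho-\frac{a_0}4\rho\|U\|^2 .
\]
Consequently
\begin{equation}\label{pre}
\tfrac12D(t)+\tfrac{a_0}4\rho z(t)\le C\rho\big(1+\|U(t)\|\big)+C\int_0^tD\,dt' .
\end{equation}
Dropping $z$ and applying Gr\"onwall's lemma, we find
\[
\int_0^tD\,dt'\le C\rho\Big(1+\int_0^t\|U\|\,dt'\Big)\le C\rho\big(1+\sqrt{z(t)}\big).
\]
Insert this in \eqref{pre} and absorb $\sqrt{z(t)}$ in the left side. This proves \eqref{keyineq}.
\end{proof}

\subsection{The Riccati inequality}

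The right side of \eqref{keyineq} is not bounded a priori. We control it by using the fact that the solution exists up to time $\tau$.

\begin{proposition}\label{riccati}
For $0\le t<\tau$ we have $z(t)\le C/(\tau-t)$. Moreover,
\begin{equation}\label{dyadic}
\int_{t-2s}^{t-s}D\,dt'\le C\rho\qquad(0<2s\le t\le\tau).
\end{equation}
\end{proposition}

\begin{proof}
The function $z$ is $C^1$ and nondecreasing on $[0,\tau)$, with $z'=\|U\|^2$. Suppose that $z(t)\ge2K$. Then \eqref{keyineq} gives $\|U\|\ge z/(2K)$ on $[t,\tau)$, that is,
\[
\Big(\frac1z\Big)'\le-\frac1{4K^2}\qquad\text{on }[t,\tau).
\]
As $1/z$ stays positive, $\tau-t\le4K^2/z(t)$. So in all cases $z(t)\le\max\{2K,\,4K^2/(\tau-t)\}$. Since $\tau\le t_1$, this is the first claim.

In particular $z(t-s)\le C/s$ when $0<2s\le t\le\tau$. By \eqref{keyineq} and the Cauchy--Schwarz inequality,
\[
\int_{t-2s}^{t-s}D\,dt'\le K\rho\Big(s+\sqrt{s\,z(t-s)}\Big)\le C\rho .\qedhere
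\]
\end{proof}

\begin{proposition}\label{uniform}
We have $\|w(t)\|_{L^\infty}\le C\rho^{1/3}$ for $0\le t\le\tau$, the endpoint included.
\end{proposition}

\begin{proof}
Let $0<2s\le t\le\tau$ and $t'\in[t-2s,t]$. Split $[t-2s,t)$ into the intervals $[t-2^{1-j}s,\,t-2^{-j}s)$, $j\ge0$, and apply \eqref{dyadic} on each. This gives
\[
\|w(t)-w(t')\|\le\int_{t-2s}^t\sqrt{2D}\le C\sum_{j\ge0}\sqrt{2^{-j}s\rho}\le C\sqrt{s\rho}.
\]
Since $w$ is bounded in $H^k$, \eqref{agmon} yields
\begin{equation}\label{holder}
\|w(t)-w(t')\|_{L^\infty}\le C(s\rho)^{1/4}.
\end{equation}

If $t\le2\rho^{1/3}$, take $s=t/2$ and $t'=0$. The claim follows from \eqref{holder} and \eqref{data}.

Otherwise take $s=\rho^{1/3}$. By \eqref{dyadic} there is $t'\in[t-2s,t-s]$ with $D(t')\le C\rho/s$. Then
\[
\|w(t')\|_{L^\infty}\le C\|w(t')\|_\cA\le C\sqrt{\rho/s}=C\rho^{1/3},
\]
and the right side of \eqref{holder} is also $C\rho^{1/3}$.
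\end{proof}

\section{Finite-time contact}\label{s:main}

We can now prove the detailed form of Theorem~\ref{intro}.

\begin{theorem}\label{main}
Let $\bh$ be a smooth solution of \eqref{free}, with $\bh(0)>b$ and $\int\bh_t\,dx=0$, that has a transversal impact at time $t_*$. There are constants $\rho_0,C>0$ such that the following holds for $0<\rho\le\rho_0$ and all data in $H^k\times L^2_\circ$ satisfying \eqref{data}.

A complete finite-energy solution with these data exists. Every finite-energy solution $h$ on $[0,T)$ with these data satisfies
\begin{equation}\label{concl1}
T\le t_*+C\rho^{1/3},\qquad \sup_{[0,T]\times\T^d}|h-\bh|\le C\rho^{1/3},
\end{equation}
and, for $0<s\le T/2$,
\begin{equation}\label{concl2}
\frac1s\int_{T-2s}^{T-s}\Big(\|h_t-\bh_t\|^2+\|h-\bh\|_\cA^2+\rho\|u\|_\Omega^2\Big)\,dt\le\frac{C\rho}s .
\end{equation}
If the solution is complete, then it touches the bottom at time $T$, with $|T-t_*|\le C\rho^{1/3}$, and every contact point $x$ satisfies
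\begin{equation}\label{concl3}
0\le\bh(t_*,x)-b(x)\le C\rho^{1/3}.
\end{equation}
\end{theorem}

\begin{proof}
Existence is Proposition~\ref{exist}. By Lemma~\ref{transv}, the results of Section~\ref{s:est} apply with some $t_1>t_*$.

Let $\tau=\min\{T,t_1\}$. We have $h(\tau)\ge b$, so Proposition~\ref{uniform} gives $\mu(\tau)\ge-C\rho^{1/3}$. By the second inequality in \eqref{mu}, $\tau\le t_*+C\rho^{1/3}$. For small $\rho$ this is less than $t_1$, and hence $T=\tau$. Now \eqref{concl1} and \eqref{concl2} follow from Proposition~\ref{uniform} and \eqref{dyadic}.

Suppose that the solution is complete. Since $T$ is finite, $h(T,x)=b(x)$ for some $x$. At any such point, $|\bh(T,x)-b(x)|\le C\rho^{1/3}$. Thus $\mu(T)\le C\rho^{1/3}$, and the first inequality in \eqref{mu} gives $T\ge t_*-C\rho^{1/3}$. Finally, \eqref{concl3} holds because $\bh$ is Lipschitz in time.
\end{proof}

\begin{remark}
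(i) By \eqref{concl3}, the contact set lies in an arbitrarily small neighborhood of the impact set of $\bh$ when $\rho$ is small. By \eqref{concl1}, no smooth solution with these data exists beyond $t_*+C\rho^{1/3}$.

(ii) The fluid does not create contacts either. If $\bh>b$ on $[0,t_1]\times\T^d$, then \eqref{H} holds for large $\Lambda$. Proposition~\ref{uniform} then shows that $T>t_1$ for every complete solution, once $\rho$ is small. Together with Remark~\ref{generic}, this determines the limit of the contact time as $\rho\to0$ for almost every height of the bottom.
\end{remark}

\section{Supporting results}\label{s:aux}

\subsection{Continuity of the potential}

\begin{proof}[Proof of Lemma~\ref{cont}]
Suppose that $\delta\le h-b\le\delta^{-1}$, and let $f\in H^1(\Omega_h)$ with $\int f^b\,dx=0$. The trace and Poincar\'e inequalities in the fixed smooth strip $\{b<y<b+\delta\}$ give $\|f^b\|\le C_\delta\|\nabla f\|_\Omega$. Integrating along vertical lines, we obtain
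\[
\|f\|_\Omega+\|f^h\|\le C_\delta\|\nabla f\|_\Omega .
\]
Since $v$ has zero mean, the Lax--Milgram lemma gives a unique solution of \eqref{neumann}, with the stated bounds on $u$ and $\psi$. This solution is harmonic and satisfies a homogeneous Neumann condition on the smooth bottom. Elliptic regularity gives its smoothness and, when applied in the strip, the bound on $U$. This proves (i).

For (ii), the functions $\phi_n$ are bounded in $H^1(\Omega_{h_n})$ by (i). By elliptic regularity, a subsequence converges in $C^1$ on compact subsets of $\{b\le y<h\}$ to some $\tilde\phi\in H^1(\Omega_h)$. In particular $1_{\Omega_{h_n}}u_n\rightharpoonup1_{\Omega_h}\nabla\tilde\phi$ weakly in $L^2$. For small $\varepsilon>0$ and large $n$, integration along vertical lines gives
\[
\|\psi_n-\phi_n(\cdot,h-\varepsilon)\|+\|\tilde\phi^h-\tilde\phi(\cdot,h-\varepsilon)\|\le C\sqrt\varepsilon .
\]
Hence $\psi_n\to\tilde\phi^h$ strongly in $L^2$.

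We can now pass to the limit in \eqref{neumann} for $f\in C^1(\T^d\times\R)$. The restrictions of these functions are dense in $H^1(\Omega_h)$, because a domain bounded by continuous graphs has the segment property \cite[Theorem~3.22]{AF}. Therefore $\tilde\phi=\phi$, and the whole sequence converges. In particular $U_n\to U$ uniformly. Finally, by \eqref{psiv},
\[
\int_{\Omega_{h_n}}|u_n|^2=\ip{v_n}{\psi_n}\to\ip v\psi=\int_{\Omega_h}|u|^2,
\]
so the weak convergence of the velocities is strong.
\end{proof}

\subsection{Existence up to contact}

\begin{proof}[Proof of Proposition~\ref{exist}]
\emph{Approximate solutions.} Let $X_n$ be the space of real trigonometric polynomials of zero mean and degree at most $n$, and let $h_*$ be the mean of $h_0$. For $h\in h_*+X_n$ with $h>b$, and $v\in X_n$, put
\[
Q(h,v)=\tfrac12\|u\|_\Omega^2=\max_f\Big\{\ip v{f^h}-\tfrac12\int_{\Omega_h}|\nabla f|^2\Big\}.
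\]
This is a nonnegative quadratic form in $v$. It is smooth in $(h,v)$, as one sees by pulling \eqref{neumann} back to a fixed strip.

The maximizer $\phi$ is smooth up to the boundary. Extend it smoothly and use it as a competitor for nearby $(h,v)$. This gives a differentiable lower bound for $Q$ that is attained at the given point, so the derivatives agree there:
\[
\partial_vQ\cdot\varphi=\ip\psi\varphi,\qquad
\partial_hQ\cdot\varphi=\int_{\T^d}\Big((u\cdot e)v-\tfrac12|u|^2\Big)\Big|_{y=h}\varphi\,dx=-\ip N\varphi .
\]
The Euler--Lagrange equations of
\[
\tfrac12\|v\|^2+\rho Q(h,v)-\tfrac12\|h\|_\cA^2-\tfrac{\rho g}2\|h\|^2
\]
are therefore \eqref{weakeq} with $\varphi\in X_n$. They form a nondegenerate system of ordinary differential equations that conserves $E$.

Let $h_n$ be its solution whose data are the Fourier truncations of $(h_0,h_1)$. For large $n$ we have $h_n(0)>b$, and the initial energies converge to that of $(h_0,h_1)$ by Lemma~\ref{cont}(ii). By conservation of energy, $h_n$ exists until it touches the bottom. If it does, we extend it as a constant function of time afterwards.

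\emph{Compactness.} The functions $h_n$ are uniformly bounded in $H^k$ and uniformly Lipschitz in time with values in $L^2$. So a subsequence converges locally uniformly on $[0,\infty)\times\T^d$ to some $h$. Let $T\in(0,\infty]$ be the first time at which $h$ touches the bottom.

On each compact subinterval of $[0,T)$, the gaps $h_n-b$ are uniformly bounded below for large $n$. Thus $h_n$ solves the approximate equations there. By Lemmas~\ref{cont} and~\ref{rellich}, $m_n$ is bounded in $L^2$ and $N_n$ is bounded in $L^1$. It follows that $\ip{m_n}\varphi$ is uniformly Lipschitz in time, for each trigonometric polynomial $\varphi$ of zero mean. Passing to a further subsequence, $m_n(t)$ converges weakly in $L^2$ modulo constants, for every $t<T$, to a weakly continuous limit $m(t)$.

Let $v_*$ be a weak limit point of $v_n(t)$. By Lemma~\ref{cont}(ii),
\[
v_*+\rho\,\psi[h(t),v_*]=m(t)\qquad\text{modulo constants}.
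\]
This linear equation has at most one solution in $L^2_\circ$, by \eqref{psiv}. Hence $v_n(t)$ converges weakly for every $t<T$. The limit $v(t)$ is a representative of $h_t$, and the same uniqueness argument shows that it is weakly continuous in $t$.

\emph{Passage to the limit.} By Lemma~\ref{rellich}, $N_n(t)$ converges weakly-$*$ to $N[h(t),v(t)]$ for every $t<T$. Dominated convergence gives \eqref{weakeq} for trigonometric polynomials, and density extends it to $H^k_\circ$. The energy inequality follows from weak lower semicontinuity and Lemma~\ref{cont}(ii). The initial data are attained by construction, and the solution is complete by the choice of $T$.
\end{proof}

\appendix
\section{Glossary of notation}

\begin{description}
\item[$b$, $h$, $\bh$] The bottom, the structure, and the free motion \eqref{free}.
\item[$f^b$, $f^h$] Traces of $f$ on the bottom and on the structure, as functions of $x$.
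\item[$\phi$, $\psi$, $U$] The potential \eqref{neumann}, its upper trace, and the velocity on the bottom.
\item[$v$, $m$, $N$] The velocity $h_t$, the momentum $v+\rho\psi$, and the Bernoulli term \eqref{R}.
\item[$w$, $\sigma$, $a$] The functions $h-\bh$, $\bh_t+\Lambda w$, and $\Lambda(\bh-b)-\bh_t$.
\item[$E$, $D$, $z$] The energy, the relative energy, and $\int_0^t\|U\|^2$.
\end{description}

\end{document}
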